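\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nint}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Closing Nearly Periodic Solutions of the\\ Benjamin-Ono Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every approximately time-periodic solution of the
spatially periodic Benjamin-Ono equation is shadowed by an exact one,
and we find the optimal error. If a solution is bounded in $H^s$,
$s>0$, and returns to within $\veps$ of its initial state in $L^2$
after a time $T$, then a $T$-periodic solution with finitely many poles
stays within $C[\veps+(\veps/T)^{s/(3s+2)}]$ of it over the whole
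period. No smallness, non-degeneracy or Diophantine condition is
required. The exact solution is obtained by taking a convex hull in the
frequency variables.

It follows that the minimization method of Ambrose and Wilkening is
spectrally accurate in spite of small divisors, and that every solution
bounded in $H^s$ starts within $CT^{-s/(2s+2)}$ of a $T$-periodic one.
Both exponents are best possible. When the period and the mean are held
fixed, the optimal exponent in $\veps$ is $1/3$ if $T/\pi$ and the mean
are rational, $s/(s+1)$ for almost every choice (when $s>3/4$), and
$s/(3s+2)$ for a residual set of choices.
\end{abstract}

\section{Introduction}

A computation of a periodic orbit ends with a solution that almost
returns to its initial state. One would like to conclude that a true
periodic orbit lies nearby. For hyperbolic systems this is the content
of Anosov's closing lemma \cite{KH}, and near a non-degenerate orbit it
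follows from the implicit function theorem. Neither tool is available
for a dispersive equation on a circle, where the eigenvalues of the
linearized return map lie on the unit circle and typically accumulate at
$1$. In this paper we answer the question, with sharp bounds, for the
Benjamin-Ono equation
\begin{equation}\label{eq:BO}
 u_t=Hu_{xx}-uu_x,\qquad x\in\R/2\pi\Z,
\end{equation}
where $H$ is the Hilbert transform, with symbol
$-i\operatorname{sgn}(k)$.

Our starting point is the work of Ambrose and Wilkening \cite{AW1}. They
computed time-periodic solutions of \eqref{eq:BO} by minimizing
\begin{equation}\label{eq:G}
 G(u_0,T)=\frac12\int_0^{2\pi}[u(x,T)-u_0(x)]^2\,dx,
\end{equation}
plus a penalty function, down to values near $10^{-26}$. For the path
joining the one-hump stationary solution to the two-hump traveling wave,
they guessed a formula from the data and proved that it gives a
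four-parameter family of exact solutions. They also pointed out the
small divisor problem that obstructs a general argument. The step from a
small value of $G$ to an exact solution was thus made for one family at
a time, and without an error bound.

Much has since been learned about the exact zeros of $G$. Paths between
arbitrary traveling waves were found in \cite{AW2}, and Wilkening
\cite{W} described an infinite hierarchy of time-periodic solutions
inside the multi-phase family of \cite{SI,DK}. G\'erard and Kappeler
\cite{GK} constructed global Birkhoff coordinates for \eqref{eq:BO}.
With Topalov, they extended these to every $H^s$ with $s>-1/2$ and
proved them analytic \cite{GKT1,GKT2}. The closest work to ours is
\cite{GKT3}, where the coordinates are applied to $T$-periodic solutions
in $L^2$ with mean zero. All such solutions have finitely many poles if
$T/\pi$ is rational, while for irrational $T/\pi$ some are not even in
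$H^1$. To our knowledge, no estimate has been given for the distance
from an approximate zero of $G$ to an exact one.

We prove such an estimate for all data and all periods. Suppose that
$u(0)$ lies in a bounded set of $H^s$, $s>0$, and that
$\|u(T)-u(0)\|_{L^2}\le\veps$. Theorem~\ref{thm:close} produces a
$T$-periodic solution $v$, with the same mean and finitely many poles,
such that
\begin{equation}\label{eq:intro}
 \|u(t)-v(t)\|_{L^2}\le
 C\Big(\min\big\{(\veps/T)^{\frac{s}{3s+2}},\,T^{-\frac{s}{2s+2}}\big\}
 +\frac{\veps|t|}{T}\Big),\qquad(t\in\R).
\end{equation}
The constant is independent of $T$ and of the mean. A corresponding
bound holds in $H^r$ for $-1/2<r<2$, so the result covers the whole
range in which \eqref{eq:BO} is well posed. The first term in the
minimum gives a convergence proof for the method of \cite{AW1}. The
second shows that every solution, recurrent at time $T$ or not, is close
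to a $T$-periodic one when $T$ is large. By Theorem~\ref{thm:sharp},
neither term can be improved, even if $v$ may have another mean and any
period up to a fixed multiple of $T$. Theorem~\ref{thm:fixed} shows how
the best exponent depends on the arithmetic of a fixed period and mean.

Several ideas come from earlier work. The concavity of the frequency
correction, and the constraint on three consecutive open gaps of a
periodic solution, were observed in \cite{GKT3}. Convex lattice polygons
close to a curve go back to Jarn\'\i k \cite{J}. Approximation by
periodic tori underlies Lochak's approach to Nekhoroshev's theorem
\cite{Lo}; see Bambusi and G\'erard \cite{BG} for Benjamin-Ono near a
finite gap torus. A posteriori KAM theorems such as \cite{LS} also turn
approximate solutions of a PDE into exact ones, but under Diophantine
and non-degeneracy assumptions. Finally, \eqref{eq:intro} is an
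inequality of \L ojasiewicz type \cite{Loj}. What is new here is a
weighted $\ell^1$ stability estimate for concave hulls
(Lemma~\ref{lem:round}). It removes any need to invert the linearized
problem.

The plan is as follows. Section~\ref{sec:birk} recalls the Birkhoff
coordinates. In Section~\ref{sec:method} we prove the closing lemma and
apply it to the numerical method. Section~\ref{sec:sharp} contains the
examples that show it is sharp. Section~\ref{sec:fixed} treats a fixed
period and mean, and Section~\ref{sec:concl} lists some remaining
questions.

\section{Birkhoff Coordinates and Particle Solutions}\label{sec:birk}

All solutions are real valued, and $\alpha_0$ denotes the mean. For
functions and for sequences $z=(z_n)_{n\ge1}$ we use the norms
\[
 \|u\|_r^2=\sum_{k\in\Z}\max(1,|k|)^{2r}|\hat u_k|^2,\qquad
 |z|_r^2=\sum_{n\ge1}n^{2r+1}|z_n|^2 .
\]
Let $B_{s,R}$ be the set of $u\in H^s$ with $\|u-\hat u_0\|_s\le R$.

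The papers \cite{GK,GKT1,GKT2} treat $w_t=Hw_{xx}-(w^2)_x$ with mean
zero, which is related to \eqref{eq:BO} by
$u=\alpha_0+2w(x-\alpha_0t,t)$. With $\Phi$ their Birkhoff map, we set
$\zeta(u)=\Phi((u-\alpha_0)/2)$. The numbers $\gamma_n=|\zeta_n|^2$ are
the actions, and the $n$th gap is called open if $\gamma_n>0$. We use
three published facts; see also the survey \cite{GKT3}.

\begin{itemize}
\item[(B1)] For every $r>-1/2$, $\zeta$ is a real analytic
diffeomorphism from the mean-zero functions in $H^r$ onto the sequences
with $|z|_r<\infty$. It sends $0$ to $0$, and both $\zeta$ and its
inverse map bounded sets to bounded sets
(\cite{GK,GKT1} and \cite[Theorem 1.1]{GKT2}).

\item[(B2)] Equation \eqref{eq:BO} is globally well posed in $H^r$ for
$r>-1/2$. The mean is conserved, and
$\zeta_n(u(t))=e^{i\omega_nt}\zeta_n(u(0))$, where \cite{GK,GKT1}
\begin{equation}\label{eq:freq}
 \omega_n=n^2-\alpha_0n-F(n),\qquad
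 F(x)=2\sum_{k\ge1}\min(k,x)\gamma_k .
\end{equation}
(The term $-\alpha_0n$ appears because a translation by $x_0$ multiplies
$\Phi_n$ by $e^{inx_0}$.)

\item[(B3)] If $N$ is the last open gap, then \cite{GK}
\[
 u(x)=\alpha_0+\sum_{l=1}^N
 4\operatorname{Re}\frac{\beta_le^{ix}}{1-\beta_le^{ix}},
 \qquad(0<|\beta_l|<1).
\]
\end{itemize}
As in \cite{AW1}, we call the solutions in (B3) $N$-particle solutions.
Constants are included, with $N=0$.

The function $F$ is concave, non-decreasing and piecewise linear on
$[0,\infty)$, with $F(0)=0$. Its corners are the open gaps, since
\begin{equation}\label{eq:second}
 2\gamma_n=2F(n)-F(n-1)-F(n+1).
\end{equation}
Given a period $T$, we write
\[
 a=\frac{T}{2\pi},\qquad b=-\frac{\alpha_0T}{2\pi},\qquad
 P(n)=an^2+bn,
\]
so that $a\omega_n=P(n)-aF(n)$. A solution is $T$-periodic if and only
if $a\omega_n\in\Z$ at every open gap. For example, the path found in
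\cite{AW1} has $\gamma_n=0$ for $n>2$ and
$\gamma_1+\gamma_2=(1-\alpha_0)/2$. On it, $\omega_1=0$ and
$2\pi/T=\omega_2=3-\alpha_0-2\gamma_2$.

Until Section~\ref{sec:fixed}, the letters $C$ and $c$ denote positive
constants that depend only on $r$, $s$ and $R$, unless we say otherwise.
We write $X\asymp Y$ if $cY\le X\le CY$.

\begin{lemma}\label{lem:lip}
Let $-1/2<r<s$ and $u\in B_{s,R}$.
\begin{itemize}
\item[(a)] If $v\in B_{s,R}$ has the same mean as $u$, then
$\|u-v\|_r\asymp|\zeta(u)-\zeta(v)|_r$.
\item[(b)] For every $v\in H^r$, we have
$\|u-v\|_r\ge c\min\{1,|\zeta(u)-\zeta(v)|_r\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Removing the means does not increase $\|u-v\|_r$ or change $\zeta$. The
mean-zero elements of $B_{s,R}$ form a compact subset of $H^r$. By (B1),
$\zeta$ and its inverse are locally Lipschitz, hence Lipschitz on
compact sets. This gives (a). By compactness there is also a $\delta>0$
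such that $|\zeta(u)-\zeta(v)|_r\le C\|u-v\|_r$ whenever $u$ is in this
set and $\|u-v\|_r\le\delta$. This gives (b).
\end{proof}

The actions are conserved, so by (B1) a solution that starts in
$B_{s,R}$ stays in $B_{s,C}$. Let $\nint{x}$ be the distance from $x$ to
$\Z$. Since $4\nint{x}\le|e^{2\pi ix}-1|\le2\pi\nint{x}$,
Lemma~\ref{lem:lip}(a) gives
\begin{equation}\label{eq:resid}
 \|u(T)-u(0)\|_r^2\asymp\sum_{n\ge1}n^{2r+1}\gamma_n\nint{a\omega_n}^2,
 \qquad(u(0)\in B_{s,R}).
\end{equation}

\section{The Closing Method}\label{sec:method}

To close an orbit we must move each active frequency to a multiple of
$2\pi/T$. Doing so by solving the linear system \eqref{eq:freq} may
produce negative actions. Instead we move the corners of $F$ and take
the concave hull, which closes any gap that cannot be kept.

\subsection{Moving the Corners of a Concave Function}

\begin{lemma}\label{lem:round}
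Let $0<p\le1$, and let $\gamma_n\ge0$ satisfy $\sum n^p\gamma_n<\infty$.
Let $S$ be a finite set of positive integers and let $e_n\in\R$ for
$n\in S$. There is a sequence $\gamma_n'\ge0$, supported in $S$, whose
associated function $F'$ satisfies $F'(n)=F(n)+e_n$ whenever
$\gamma_n'>0$, and
\begin{equation}\label{eq:round}
 \sum_{n\ge1}n^p|\gamma_n-\gamma_n'|\le
 2\sum_{n\notin S}n^p\gamma_n+2\sum_{n\in S}n^p|e_n| .
\end{equation}
\end{lemma}

\begin{proof}
We need two comparison principles. If $F^{(1)}\le F^{(2)}$ are both of
the form \eqref{eq:freq}, then
\begin{equation}\label{eq:comp}
 \gamma^{(2)}_n-\gamma^{(1)}_n\le F^{(2)}(n)-F^{(1)}(n),\qquad
 \sum n^p\gamma_n^{(1)}\le\sum n^p\gamma_n^{(2)} .
\end{equation}
The first follows from \eqref{eq:second}. The second holds because
$2\sum n^p\gamma_n$ equals $F(\infty)$ if $p=1$ and
$p(1-p)\int_0^\infty F(x)x^{p-2}dx$ if $p<1$.

For $y\in\R^S$, let $F_y$ be the least non-decreasing concave function
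on $[0,\infty)$ with $F_y(0)\ge0$ and $F_y(n)\ge y_n$ for $n\in S$. Its
graph is the upper boundary of the convex hull of the horizontal
half-lines that run to the right from the origin and from the points
$(n,y_n)$. Thus $F_y$ vanishes at $0$, is piecewise linear and is
eventually constant, and each of its corners is one of the points
$(n,y_n)$. It therefore has the form \eqref{eq:freq} for a sequence
$\gamma^y\ge0$ supported in $S$, and $F_y(n)=y_n$ whenever
$\gamma^y_n>0$.

First take $y_n=F(n)$. Then $F_y\le F$, with equality on $S$. By
\eqref{eq:comp} we have $\gamma^y_n\ge\gamma_n$ on $S$, and so
\begin{equation}\label{eq:step1}
 \sum n^p|\gamma_n^y-\gamma_n|
 =\sum n^p(\gamma_n^y-\gamma_n)+2\sum_{n\notin S}n^p\gamma_n
 \le2\sum_{n\notin S}n^p\gamma_n .
\end{equation}

Next let $y,z\in\R^S$ agree except at one index $m$, where $z_m=y_m+h$
and $h>0$. Then $F_y\le F_z\le F_y+h$, so
$\gamma^z_m-\gamma^y_m\le h$. If $n\ne m$ and $\gamma^z_n>0$, then
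$F_z(n)=y_n\le F_y(n)$, and \eqref{eq:comp} gives
$\gamma^z_n\le\gamma^y_n$. The same inequality is trivial if
$\gamma^z_n=0$. Hence only the $m$th action can increase, and
\begin{equation}\label{eq:step2}
 \sum n^p|\gamma^z_n-\gamma^y_n|
 =2\sum n^p(\gamma^z_n-\gamma^y_n)_+-\sum n^p(\gamma^z_n-\gamma^y_n)
 \le2m^ph .
\end{equation}
The left side is symmetric in $y$ and $z$, so the bound also covers
lowering a point. Now move the values $F(n)$ to $F(n)+e_n$ one at a
time, and let $\gamma'$ be the final sequence. Adding \eqref{eq:step1}
and the bounds \eqref{eq:step2} proves \eqref{eq:round}.
\end{proof}

\subsection{Exact Solutions Near Approximate Ones}

The lemma tells us which gaps to keep. Closing the $n$th gap costs
$\gamma_n$ and correcting its frequency costs $|e_n|$, so we choose the
cheaper option. The case $r=0$ of the resulting theorem is
\eqref{eq:intro}.

\begin{theorem}\label{thm:close}
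Let $-1/2<r<2$, $s>r$ and $R>0$. There is a constant $C=C(r,s,R)$ with
the following property. Let $T,\veps>0$, and let $u$ be a solution of
\eqref{eq:BO} with $u(0)\in B_{s,R}$ and $\|u(T)-u(0)\|_r\le\veps$. Put
\begin{equation}\label{eq:rho}
 \rho=\min\Big\{1,\ (\veps/T)^{\frac1{3s+2-r}},\ T^{-\frac1{2s+2}}\Big\}.
\end{equation}
Then there is a $T$-periodic $N$-particle solution $v$ with
$N\le1/\rho$ and the same mean as $u$, such that $v(t)\in B_{s,C}$ and
\begin{equation}\label{eq:main}
 \|u(t)-v(t)\|_r\le C\Big(\rho^{\,s-r}+\frac{\veps|t|}{T}\Big),
 \qquad(t\in\R).
\end{equation}
\end{theorem}

\begin{proof}
Write $\zeta=\zeta(u(0))$, so that $|\zeta|_s\le C$. Choose $e_n$ with
$a(\omega_n-e_n)\in\Z$ and $a|e_n|=\nint{a\omega_n}$. By
\eqref{eq:resid},
\begin{equation}\label{eq:en}
 |e_n|\le\frac{\pi}{T},\qquad
 \sum n^{2r+1}\gamma_ne_n^2\le C(\veps/T)^2 .
\end{equation}
Let $\sigma=\min(r,0)$ and $K=\lfloor1/\rho\rfloor$. Apply
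Lemma~\ref{lem:round} with $p=2\sigma+1$ and
$S=\{n\le K:|e_n|<\gamma_n\}$. We obtain
\begin{equation}\label{eq:split}
 \sum n^{2\sigma+1}|\gamma_n-\gamma_n'|\le
 2A+2\sum_{n>K}n^{2\sigma+1}\gamma_n,\qquad
 A=\sum_{n\le K}n^{2\sigma+1}\min(\gamma_n,|e_n|).
\end{equation}
The sum over $n>K$ is at most $C\rho^{2(s-\sigma)}$. We claim the same
bound for $A$, and check the three cases of \eqref{eq:rho}.

If $\rho=1$, then $A\le\gamma_1\le C$. If $\rho=T^{-1/(2s+2)}$, then
$A\le\pi K^{2\sigma+2}/T\le\pi\rho^{2(s-\sigma)}$. In the remaining case
$\veps/T=\rho^{3s+2-r}$. We use
$\min(\gamma_n,|e_n|)\le(\gamma_ne_n^2)^{1/3}$ and H\"older's
inequality to get
\begin{equation}\label{eq:holder}
 A\le\Big(\sum_{n\le K}n^{3\sigma+1-r}\Big)^{2/3}
 \Big(\sum n^{2r+1}\gamma_ne_n^2\Big)^{1/3}.
\end{equation}
The number $3\sigma+2-r$ equals $2-r$ or $2+2r$, and is positive. So the
first sum is at most $CK^{3\sigma+2-r}$, and \eqref{eq:en} gives
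$A\le C(\rho^{-(3\sigma+2-r)}\rho^{3s+2-r})^{2/3}=C\rho^{2(s-\sigma)}$.
This proves the claim.

Since $\gamma'_n=0$ for $n>K$, it follows that
\begin{equation}\label{eq:tau}
 \sum n^{2\tau+1}|\gamma_n-\gamma_n'|\le C\rho^{2(s-\tau)},
 \qquad(\sigma\le\tau\le s).
\end{equation}
Let $v$ be the solution with mean $\alpha_0$ whose initial coordinates
are $\sqrt{\gamma_n'/\gamma_n}\,\zeta_n$ for $n\in S$ and zero
otherwise. By (B3), it has at most $K$ particles. By \eqref{eq:tau} with
$\tau=s$, it stays in $B_{s,C}$. At each of its open gaps the frequency
is $n^2-\alpha_0n-F'(n)=\omega_n-e_n$, so $v$ is $T$-periodic. Moreover,
for every $n$,
\[
 |\zeta_n(u(t))-\zeta_n(v(t))|\le
 \big|\sqrt{\gamma_n}-\sqrt{\gamma_n'}\big|+\sqrt{\gamma_n}\,|e_n|\,|t| .
\]
The square of the first term on the right is at most
$|\gamma_n-\gamma_n'|$. Now \eqref{eq:main} follows from \eqref{eq:en},
\eqref{eq:tau} with $\tau=r$, and Lemma~\ref{lem:lip}(a).
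\end{proof}

The hypothesis on $u(T)-u(0)$ always holds with $\veps=C$. This gives
the first part of the next corollary. Letting $\veps\to0$ gives the
second.

\begin{corollary}\label{cor:dense}
Let $r$, $s$, $R$ be as in Theorem~\ref{thm:close}, and let
$u(0)\in B_{s,R}$. For every $T\ge1$ there is a $T$-periodic particle
solution $v$ with the same mean such that
\[
 \|u(t)-v(t)\|_r\le C\big(T^{-\frac{s-r}{2s+2}}+|t|/T\big),
 \qquad(t\in\R).
\]
If $u$ is itself periodic, then it is the limit in $H^r$, uniformly in
$t$, of particle solutions with the same period and mean.
\end{corollary}

\noindent{\bf Remark:} A stronger norm for the residual gives a better
exponent. If $s>r>2$, the first sum in \eqref{eq:holder} is bounded.
Running the proof with $\rho=\min\{1,(\veps/T)^{1/(3s)}\}$ and taking
$\tau=0$ in \eqref{eq:tau}, we find a $T$-periodic $v$ with
$\|u(0)-v(0)\|_0\le C(\veps/T)^{1/3}$.

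\subsection{Accuracy of the Minimization Method}

The method of \cite{AW1} minimizes $G_{\rm tot}=G+\varphi$ over the
period and finitely many Fourier modes of $u_0$. Here
$G=\pi\|u(T)-u_0\|_0^2$, and the penalty $\varphi(u_0)\ge0$ fixes the
mean, two phases and a bifurcation parameter. In its final form,
$\varphi$ is a sum of squares of continuous linear and quadratic
functions of $u_0\in L^2$. Thus $\sqrt\varphi$ is Lipschitz on bounded
subsets of $L^2$, and this is the only property that we use.

\begin{corollary}\label{cor:spec}
Suppose that $G_{\rm tot}(v_*,T_*)=0$, where $v_*$ is the initial
condition of a particle solution. Fix $s>0$, $R\ge\|v_*\|_s$ and a
compact interval $I\subset(0,\infty)$ containing $T_*$. Consider the
pairs $(u_0,T)$ in which $T\in I$ and $u_0$ is a real trigonometric
polynomial of degree at most $M$ with $\|u_0\|_s\le R$. If
$G_{\rm tot}(u_0,T)$ is within $\delta^2$ of its minimum over these
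pairs, where $0\le\delta\le1$, then there is a $T$-periodic particle
solution $v$ with
\[
 \|u_0-v(0)\|_0+\sqrt{\varphi(v(0))}\le
 C\big(e^{-cM}+\delta\big)^{\frac{s}{3s+2}} .
\]
The constants are independent of $M$ and $\delta$.
\end{corollary}

\begin{proof}
By (B3), the Fourier truncation $v_M$ of $v_*$ satisfies
$\|v_M-v_*\|_0\le Ce^{-cM}$. It has the same mean as $v_*$, and
$\|v_M\|_s\le R$. For solutions with the same mean, \eqref{eq:freq}
shows that the frequencies differ by at most
$2\sum k|\gamma_k-\gamma_k'|$. Hence, by Lemma~\ref{lem:lip}(a), the
time $T_*$ map is Lipschitz in $L^2$ on the elements of $B_{s,R}$ with
this mean. Therefore $G_{\rm tot}(v_M,T_*)\le Ce^{-2cM}$, and so
$G_{\rm tot}(u_0,T)\le C(e^{-cM}+\delta)^2$. Apply
Theorem~\ref{thm:close} with $r=0$, and use the Lipschitz property of
$\sqrt\varphi$.
\end{proof}

The corollary refers to the exact flow. An $L^2$ error in computing
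$u(T)$ is simply added to $\veps$ in Theorem~\ref{thm:close}. We make no
claim that a particular descent algorithm finds a near-minimizer.

\section{Optimality of the Estimate}\label{sec:sharp}

The term $\veps|t|/T$ in \eqref{eq:main} is needed, since a $T$-periodic
$v$ must miss $u(0)$ or $u(T)$ by at least half of $\|u(T)-u(0)\|_r$. To
show that $\rho^{s-r}$ is needed, we start from a periodic solution with
many equal actions and make them alternate. This hardly changes the
frequencies, but no solution of moderate period can have such actions.

Let $q\ge1$ be an integer, let $a_0,b_0\in\frac1q\Z$, and let $K\ge4$ be
even. For $0<\eta<a_0q^2$, put
\begin{equation}\label{eq:ab}
 a=a_0-\frac{\eta}{q^2},\qquad b=b_0+\frac{(2K+1)\eta}{q},\qquad
 g=\frac{\eta}{aq}.
\end{equation}
Let $u$ be any solution with mean $-b/a$ whose only non-zero actions are
\begin{equation}\label{eq:example}
 \gamma_{qj}=g(1+d_j),\quad(1\le j\le K),\qquad
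 d_j=\begin{cases}
 1/2,& j\text{ odd},\\
 -1/2,& j\text{ even},\ j<K,\\
 -1/4,& j=K.
 \end{cases}
\end{equation}
For $\tau>-1/2$ we have $|\zeta(u)|_\tau^2\le\frac32A_\tau^2$, where
$A_\tau^2=(qK)^{2\tau+1}Kg$.

\begin{lemma}\label{lem:example}
At every open gap of $u$, we have $\nint{a\omega_n}\le\eta/2$. If $v$ is
a time-periodic solution in $H^r$, $r>-1/2$, with any mean and with
period $T'<2\pi a/(3\eta)$, then
$|\zeta(u(0))-\zeta(v(0))|_r\ge cA_r$, where $c$ depends only on $r$.
\end{lemma}

\begin{proof}
Let $\chi_j=1$ for odd $j$ between $0$ and $K$, and $\chi_j=0$
otherwise. With $d_j=0$ for $j>K$, we have
$4d_j=2\chi_j-\chi_{j-1}-\chi_{j+1}$ for $j\ge1$. It follows that
$\sum_i\min(i,j)d_i=\chi_j/4$, because both sides vanish at $j=0$, are
eventually constant and have the same second differences. Thus, for
$1\le j\le K$,
\[
 aF(qj)=\eta j(2K+1-j)+\frac{\eta\chi_j}{2},\qquad
 P(qj)\equiv\eta j(2K+1-j)\pmod 1 .
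\]
This proves the first statement.

Let $\gamma'$ and $\omega'$ be the actions and frequencies of $v$. By
\eqref{eq:freq}, for $j\ge2$,
\begin{equation}\label{eq:Gamma}
 \omega'_{q(j+1)}-2\omega'_{qj}+\omega'_{q(j-1)}=2q^2+2\Gamma_j,\qquad
 \Gamma_j=\sum_{|k|<q}(q-|k|)\gamma'_{qj+k}.
\end{equation}
We claim that
\begin{equation}\label{eq:window}
 \sum_{n=q(j-1)}^{q(j+2)}\big(\sqrt{\gamma_n}-\sqrt{\gamma_n'}\big)^2
 \ge\frac{g}{400},\qquad(K/2\le j\le K-2).
\end{equation}
Suppose that this fails for some $j$. At the four multiples of $q$ in
the window we have $g/2\le\gamma_n\le3g/2$, so $\gamma'_n>0$ and
$|\gamma_n-\gamma_n'|\le3g/20$. The other $\gamma'_n$ in the window sum
to less than $g/400$. Hence $|\Gamma_i-q\gamma_{qi}|\le qg/4$ for
$i=j,j+1$. Since $|\gamma_{qj}-\gamma_{q(j+1)}|=g$ and $qg=\eta/a$, we
find
\[
 \eta/a\le2|\Gamma_j-\Gamma_{j+1}|\le3\eta/a<2\pi/T' .
\]
But by \eqref{eq:Gamma}, $2(\Gamma_j-\Gamma_{j+1})$ is an integer
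combination of frequencies at open gaps of $v$, so it lies in
$(2\pi/T')\Z$. This contradiction proves \eqref{eq:window}.

There are at least $K/4$ windows. Each $n$ lies in at most four of them,
and $n\ge qK/4$ in all of them. Summing \eqref{eq:window} with the
weight $n^{2r+1}$ proves the second statement.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $-1/2<r<2$, $s>r$, $R>0$ and $\Lambda\ge1$. There is a constant
$c=c(r,s,R,\Lambda)>0$ with the following property. For every integer
$m\ge1$ and every $\veps>0$, there are $T\in[2\pi m-1,2\pi m]$ and a
solution $u$ with $u(0)\in B_{s,R}$ and $\|u(T)-u(0)\|_r\le\veps$, such
that
\[
 \|u(0)-v(0)\|_r\ge c\rho^{\,s-r}
\]
for every time-periodic solution $v$ in $H^r$ with period at most
$\Lambda T$ and any mean. Here $\rho$ is given by \eqref{eq:rho}.
\end{theorem}

\begin{proof}
Take $q=1$, $a_0=m$ and $b_0=0$ in \eqref{eq:ab}. Let $K$ be the least
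even integer with
\[
 K\ge\max\big\{4,\ (m/\veps)^{\frac1{3s+2-r}},\ m^{\frac1{2s+2}}\big\},
\]
and let $\eta=\lambda mK^{-2s-2}$, where $\lambda>0$ will be small in
terms of $r$, $s$, $R$ and $\Lambda$. Then $\eta\le\lambda$, so
$T=2\pi a$ lies in the stated interval and $K\asymp1/\rho$.

We have $A_s^2\le2\lambda$, so $u(0)\in B_{s,R}$ for small $\lambda$ by
(B1). Also $A_r\asymp\lambda^{1/2}K^{r-s}$. By \eqref{eq:resid} and
Lemma~\ref{lem:example},
\[
 \|u(T)-u(0)\|_r\le C\eta A_r\le C\lambda^{3/2}mK^{-(3s+2-r)}\le\veps
\]
for small $\lambda$. If also $\lambda<1/(3\Lambda)$, then
$\Lambda T<2\pi a/(3\eta)$. The lower bound now follows from
Lemma~\ref{lem:example} and Lemma~\ref{lem:lip}(b).
\end{proof}

The choice $\veps=1$ shows that the rate in Corollary~\ref{cor:dense} is
also optimal. Thus, to approximate every element of $B_{s,R}$ to within
$\delta$ in $L^2$ by a periodic orbit, periods of order
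$\delta^{-(2s+2)/s}$ are both sufficient and necessary.

\section{Fixed Period and Mean}\label{sec:fixed}

We now fix $T$ and $\alpha_0$, take $r=0$, and ask how much the small
divisors cost. Let $\mcP\subset L^2$ be the set of initial conditions of
all $T$-periodic solutions with mean $\alpha_0$. For a solution with
this mean, we write $\veps=\|u(T)-u(0)\|_0$. For $s>0$, let $\theta_s$
be the supremum of the $\theta>0$ such that, for every $R$,
\begin{equation}\label{eq:loj}
 \dist_{L^2}(u(0),\mcP)\le C\veps^{\theta},\qquad(u(0)\in B_{s,R}).
\end{equation}
In this section, constants may also depend on $T$, $\alpha_0$, $\theta$
and the periodic solution near which we work. Clearly $\theta_s$ is
non-decreasing in $s$, and $\theta_s\ge s/(3s+2)$ by
Theorem~\ref{thm:close}.

\subsection{Estimates Near a Particle Solution}

Let $u_*$ be a $T$-periodic $N$-particle solution with mean $\alpha_0$,
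and let $J$ be its set of open gaps. We mark its actions and frequencies
with a star. For a function $f$ on $[0,\infty)$, let $\mathcal If$
interpolate $f$ linearly between the points of $J\cup\{0\}$ and equal
$f(N)$ on $[N,\infty)$. Put
\[
 \psi_k=\min(k,\cdot)-\mathcal I\min(k,\cdot).
\]
Then $0\le\psi_k\le k$, and $\psi_k=0$ for $k\in J$. For a solution $u$
with mean $\alpha_0$, let
\[
 D=F-F_*,\qquad \mu=\sum_{n\notin J}n\gamma_n,\qquad
 D_1=D-\mathcal ID=2\sum_{k\notin J}\gamma_k\psi_k .
\]
Note that $\omega_n=\omega_n^*-D(n)$. As $u(0)\to u_*(0)$ in $L^2$, the
quantities $\veps$, $\mu$ and $\sup|D|\le2\sum n|\gamma_n-\gamma_n^*|$
all tend to zero.

\begin{lemma}\label{lem:local}
If $u(0)\in B_{s,R}$ is close enough to $u_*(0)$ in $L^2$, then
\[
 |D-D_1|\le C\veps,\qquad |D|\le C(\veps+\mu),\qquad
 \dist_{L^2}(u(0),\mcP)^2\le C(\mu+\veps^2).
\]
\end{lemma}

\begin{proof}
For $n\in J$ we have $\nint{a\omega_n}=a|D(n)|$ and
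$\gamma_n\ge\gamma_n^*/2$. So \eqref{eq:resid} gives $|D(n)|\le C\veps$
on $J$, and hence $|\mathcal ID|\le C\veps$. Since $0\le D_1\le2\mu$,
the first two bounds follow. By \eqref{eq:second},
$|\gamma_n-\gamma_n^*|\le C(\veps+\mu)$. The function with mean
$\alpha_0$ and coordinates $\sqrt{\gamma_n^*/\gamma_n}\,\zeta_n(u(0))$
on $J$, and zero elsewhere, belongs to $\mcP$. Its squared distance from
$\zeta(u(0))$ in the norm $|\cdot|_0$ is at most $\mu+C(\veps+\mu)^2$.
Apply Lemma~\ref{lem:lip}(a).
\end{proof}

These local estimates suffice, by compactness. If \eqref{eq:loj} fails,
there is a sequence in $B_{s,R}$ along which
$\dist_{L^2}(u(0),\mcP)/\veps^\theta\to\infty$. The distance is at most
$R$, so $\veps\to0$, and a subsequence converges in $L^2$ to an element
of $\mcP\cap H^s$. Thus \eqref{eq:loj} holds for a given $\theta\le1$
provided that
\begin{itemize}
\item[(L1)] every $T$-periodic solution in $H^s$ with mean $\alpha_0$ is
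a particle solution, and
\item[(L2)] $\mu\le C\veps^{2\theta}$ for $u(0)\in B_{s,R}$ near each
such solution.
\end{itemize}

\subsection{The Three Exponents}

\begin{theorem}\label{thm:fixed}
The exponent $\theta_s$ depends on $(T,\alpha_0)\in(0,\infty)\times\R$
as follows.
\begin{itemize}
\item[(i)] If $T/\pi$ and $\alpha_0$ are rational, then $\theta_s=1/3$
for all $s>0$.
\item[(ii)] For almost every $(T,\alpha_0)$, we have $\theta_s=s/(s+1)$
for all $s>3/4$.
\item[(iii)] For a residual set of $(T,\alpha_0)$, we have
$\theta_s=s/(3s+2)$ for all $s>0$.
\end{itemize}
\end{theorem}

\begin{proof}
The map $(T,\alpha_0)\mapsto(a,b)$ is a diffeomorphism of
$(0,\infty)\times\R$, so we may work with $(a,b)$.

\emph{(i)} Let $q$ be a common denominator of $a$ and $b$. For a
periodic solution in $L^2$, we have $aF(n)\in\frac1q\Z$ at each open
gap. As $F$ is bounded and increases strictly from one open gap to the
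next, there are finitely many of them. This gives (L1); the argument is
that of \cite[Theorem 5(i)]{GKT3}.

Since $F_*=\mathcal IF_*$, all the numbers $a\omega_n^*$ lie in
$\frac1Q\Z$ for a single integer $Q$. Once $a|D|\le1/(2Q)$, we therefore
have $\nint{a\omega_n}\ge a|D(n)|$ for every $n$. By \eqref{eq:resid}
and Lemma~\ref{lem:local},
\begin{equation}\label{eq:cubic}
 \sum_{n\notin J}n\gamma_nD_1(n)^2\le C\veps^2 .
\end{equation}
If $n_-<n<n_+$, where $n_\pm$ are consecutive points of $J\cup\{0\}$,
then
\[
 \psi_n(n)=\frac{(n-n_-)(n_+-n)}{n_+-n_-}\ge\frac12 .
\]
So $D_1(n)\ge\gamma_n$, and $\gamma_n^3\le C\veps^2$ for these finitely
many $n$. For $n\ge N$, put $\mu_n=\sum_{N<k\le n}k\gamma_k$. We have
$\psi_k(n)=k-N\ge k/(N+1)$ for $N<k\le n$, so $D_1(n)\ge\mu_n/(N+1)$.
By \eqref{eq:cubic},
\[
 \tfrac13\mu_\infty^3\le\sum_{n>N}(\mu_n-\mu_{n-1})\mu_n^2\le C\veps^2 .
\]
Hence $\mu\le C\veps^{2/3}$, which is (L2) with $\theta=1/3$.

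For the converse, take the single action $\gamma_q=h$ and let $h\to0$.
Since $P(q)\in\Z$ and $F(q)=2qh$, we have $\veps\le Ch^{3/2}$. Every
non-constant element of $\mcP$ satisfies
$2|\zeta|_0^2=F(\infty)\ge1/(aq)$. So Lemma~\ref{lem:lip}(b) gives
$\dist_{L^2}(u(0),\mcP)\ge ch^{1/2}$ for small $h$, and
$\theta_s\le1/3$.

\emph{(ii)} Almost every $(a,b)$ has $a$ irrational and the following
three properties.
\begin{itemize}
\item[(D1)] For all $\kappa>0$ and $N\ge0$, there is a $c>0$ such that
$\nint{P(n)-P(N)}\ge cn^{-1-\kappa}$ for all $n>N$.
\item[(D2)] For all $s>3/4$ and $C>0$, only finitely many triples
$0\le n_0<n_1<n_2$ satisfy $\nint{P(n_i)-P(n_{i-1})}\le Cn_i^{-2s}$ for
both $i=1$ and $i=2$.
\item[(D3)] $\nint{P(n)}\le1/n$ for infinitely many $n$.
\end{itemize}
To see this, let $(a,b)$ be uniformly distributed modulo $\Z^2$. A
non-zero integer linear form in $(a,b)$ is uniform modulo $1$, and two
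linearly independent forms are independent. Property (D1) is then the
first Borel--Cantelli lemma. The two forms in (D2) are independent,
because three points of a parabola are never collinear, and
\[
 \sum_{n_0<n_1<n_2}(n_1n_2)^{-2s}\le C\sum_{n_1}n_1^{2-4s}<\infty .
\]
So (D2) follows in the same way. The events in (D3) are pairwise
independent, which is enough for the second Borel--Cantelli lemma.

Fix $s>3/4$ and $0<\kappa<1/2$. If $n_0<n_1$ are consecutive open gaps
of a $T$-periodic solution in $H^s$, then
\[
 \nint{P(n_1)-P(n_0)}\le a[F(n_1)-F(n_0)]
 =2a(n_1-n_0)\sum_{k\ge n_1}\gamma_k\le Cn_1^{-2s}.
\]
Thus (D2) implies (L1).

Next we bound the divisors of $u_*$. For $n>N$ we have
$a\omega_n^*\equiv P(n)-P(N)$ modulo $1$. For $n_-<n<n_+$ as in part
(i), $a\omega^*_n$ is a rational number minus $a(n-n_-)(n_+-n)$, so it
is not an integer. By (D1), $\nint{a\omega_n^*}\ge cn^{-1-\kappa}$ for
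all $n\notin J$. We may assume $\veps>0$, since otherwise
$u(0)\in\mcP$. Let
\[
 K=\min\big\{\veps^{-\frac1{s+1+\kappa}},\
 c_1(\veps+\mu)^{-\frac1{1+\kappa}}\big\}.
\]
If $c_1$ is small, Lemma~\ref{lem:local} gives
$\nint{a\omega_n}\ge\frac c2K^{-1-\kappa}$ for $n\le K$, $n\notin J$.
Using \eqref{eq:resid} for $n\le K$ and the $H^s$ bound for $n>K$, we
find
\[
 \mu\le C\veps^2K^{2+2\kappa}+CK^{-2s}
 \le C\veps^{\frac{2s}{s+1+\kappa}}+C\mu^{\frac{2s}{1+\kappa}} .
\]
The last exponent exceeds $1$, so the last term can be absorbed when
$\mu$ is small. This is (L2) with $\theta=s/(s+1+\kappa)$, and hence
$\theta_s\ge s/(s+1)$.

For the converse, take a large $n$ from (D3) and the single action
$\gamma_n=n^{-2s-1}$. These data lie in a fixed ball $B_{s,R}$. We have
$\nint{a\omega_n}\le1/n+2an^{-2s}\le C/n$, so $\veps\le Cn^{-s-1}$.
Suppose that some $v\in\mcP$ has $|\zeta(u(0))-\zeta(v)|_0<n^{-s}$. Then
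its $n$th gap is open and $|\zeta(v)|_0<2n^{-s}$, so periodicity forces
$\nint{P(n)}\le8an^{-2s}$. For large $n$ this contradicts (D1) with
$N=0$. Hence $\dist_{L^2}(u(0),\mcP)\ge cn^{-s}$, and
$\theta_s\le s/(s+1)$.

\emph{(iii)} Fix $s>0$, $\theta>s/(3s+2)$ and an integer $k$. Let $U$ be
the set of $(a,b)$ for which some $u(0)\in B_{s,1}$ with mean $-b/a$
satisfies $\dist_{L^2}(u(0),\mcP)>k\veps^\theta$. We show that $U$
contains an open dense set.

Take a rational point $(a_0,b_0)$ with $a_0>0$ and denominator $q$. Use
the example \eqref{eq:ab}, \eqref{eq:example} with
$\eta=\lambda K^{-2s-2}$, where $\lambda$ is fixed so small that
$u(0)\in B_{s,1}$. As $K\to\infty$ we have $(a,b)\to(a_0,b_0)$. By
Lemma~\ref{lem:example}, \eqref{eq:resid} and Lemma~\ref{lem:lip}(b),
for large $K$,
\[
 \veps\le CK^{-3s-2},\qquad \dist_{L^2}(u(0),\mcP)\ge cK^{-s},
\]
with constants independent of $K$. Now keep $\zeta(u(0))$ fixed and vary
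$(a,b)$ slightly. The second bound persists, because it holds against
periodic solutions of every mean and every period up to $4\pi a_0$. The
first persists with a larger constant, because the right side of
\eqref{eq:resid} is continuous in $(a,b)$. For large $K$, a neighborhood
of $(a,b)$ therefore lies in $U$.

Intersecting these sets over all $k$ and all rational $s$ and $\theta$
gives a residual set on which $\theta_s\le s/(3s+2)$ for rational $s$.
Monotonicity in $s$ extends this to all $s>0$, and
Theorem~\ref{thm:close} gives the opposite inequality.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that, under a Sobolev bound, a small value of the
functional \eqref{eq:G} always signals a nearby exact time-periodic
solution of the Benjamin-Ono equation. That solution has finitely many
poles and is found from the Birkhoff coordinates by a single convex hull
computation. The error bound is sharp in its dependence on both the
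residual and the period. Small divisors lower the exponent, but never
below $s/(3s+2)$ in $L^2$.

Three questions remain. Our constants come from compactness, so a
certificate for an individual computation would require explicit
Lipschitz bounds for the Birkhoff map. We have not determined $\theta_s$
for almost every period and mean when $s\le3/4$. Finally, the proof
relies on the frequency formula \eqref{eq:freq}. It does not apply to
the vortex sheet and water wave problems that motivated \cite{AW1}.

\end{document}
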